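\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\def\R{{\mathbb R}}\def\H{{\mathbb H}}\def\L{{\mathbb L}}\def\P{{\mathbb P}}
\def\sB{{\mathcal B}}\def\sC{{\mathcal C}}\def\sE{{\mathcal E}}\def\sF{{\mathcal F}}
\def\e{{\mathbf e}}\def\1{{\mathbf 1}}\def\eps{\varepsilon}
\def\wt{\widetilde}\def\wh{\widehat}\def\ov{\overline}
\def\la{\langle}\def\ra{\rangle}

\begin{document}

\title[Heat kernels of degenerate Dirichlet forms]{A short proof of the heat kernel estimates for Dirichlet forms degenerate at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp two-sided heat kernel estimates of Cho, Kim, Song and Vondra\v{c}ek for stable-like processes in a half-space whose jump kernels vanish at the boundary. It covers the conservative process and the killed processes, for all values of the parameters.

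All forms of the conservative estimate say that the heat kernel is comparable to the composition of a regularized jump kernel with itself. We deduce this from an elementary inequality showing that three jumps are never better than two. For the killed processes, the boundary decay comes from a single use of the Chapman--Kolmogorov equation. The proof needs no Harnack inequality, exit time estimate or Green function estimate, and it removes the regularity assumption on the jump kernel.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper concerns symmetric jump processes in the half-space $\H=\{x=(\wt x,x_d)\in\R^d:x_d>0\}$ with jump kernel $J(x,y)=\sB(x,y)|x-y|^{-d-\alpha}$, $0<\alpha<2$, where $\sB$ may vanish at the boundary. If $\sB$ is bounded above and away from zero, the heat kernel is comparable to $t^{-d/\alpha}\wedge tJ(x,y)$, see \cite{CK}. Killing at the boundary typically multiplies this by two survival probabilities, see \cite{BGR}. The potential theory of the degenerate case was developed by Kim, Song and Vondra\v{c}ek \cite{KSV1,KSV2,KSV3}. Its heat kernels were estimated by Cho, Kim, Song and Vondra\v{c}ek \cite{CKSV}, who found that the main contribution may come from two jumps, and that the factorization survives.

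The proof in \cite{CKSV} passes through the parabolic Harnack inequality. It takes the boundary decay from the exit estimates, Carleson estimate and Green function bounds of \cite{KSV1,KSV2,KSV3}, and reaches the upper bound through two inductions on exponents and a series of space-time integral estimates. The extension to bounded sets in \cite{CKSV2} follows the same scheme, and we know of no other. Here we prove both heat kernel theorems of \cite{CKSV} without these tools, and without using any result of the papers just named.

We first fix the setting. Let $d\ge1$, $\e_d=(\wt0,1)$, $\L(u)=\log(e+u)$ and $\L^b(u)=\L(u)^b$. Let $\beta_1,\dots,\beta_4\ge0$, where $\beta_1>0$ if $\beta_3>0$, and $\beta_2>0$ if $\beta_4>0$. Define
\[
\Theta(u,v)=u^{\beta_1}v^{\beta_2}\,\L^{\beta_3}(v/u)\,\L^{\beta_4}(1/v),\qquad 0<u\le v\le1,
\]
and extend $\Theta$ to $(0,\infty)^2$ by $\Theta(u,v)=\Theta(v,u)=\Theta(u\wedge1,v\wedge1)$. We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. The Borel function $\sB$ is always assumed to satisfy the following conditions, labelled as in \cite{CKSV}.

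\smallskip
\noindent{\bf(A1)} $\sB(x,y)=\sB(y,x)$.

\noindent{\bf(A3)} $\sB(x,y)\asymp\Theta\big(x_d/|x-y|,\,y_d/|x-y|\big)$. In particular $\sB\le C_2$ for some $C_2\ge1$.

\noindent{\bf(A4)} $\sB(\lambda x+z,\lambda y+z)=\sB(x,y)$ for all $\lambda>0$ and $z\in\partial\H$.

\smallskip
For $\kappa\ge0$ put
\[
\sE^\kappa(u,v)=\frac12\iint_{\H\times\H}(u(x)-u(y))(v(x)-v(y))J(x,y)\,dx\,dy+\kappa\int_\H uv\,x_d^{-\alpha}dx .
\]
The closure of $(\sE^0,C_c^\infty(\ov\H))$ in $L^2(\H)$ is a regular Dirichlet form $(\sE^0,\ov\sF)$ on $\ov\H$, with Hunt process $\ov Y$ and semigroup $\ov P_t$. The closure of $(\sE^\kappa,C_c^\infty(\H))$ is a regular Dirichlet form $(\sE^\kappa,\sF^\kappa)$ on $\H$, with Hunt process $Y^\kappa$, lifetime $\zeta^\kappa$ and semigroup $P^\kappa_t$. Since $Y^\kappa$ is $\ov Y$ killed at the boundary and at rate $\kappa x_d^{-\alpha}$, we have $P_t^\kappa\le\ov P_t$. Set
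\[
p_\alpha(t,x,y)=t^{-d/\alpha}\wedge\frac{t}{|x-y|^{d+\alpha}},\quad
m=1\wedge\frac{(x_d\wedge y_d)+t^{1/\alpha}}{|x-y|},\quad
M=1\wedge\frac{(x_d\vee y_d)+t^{1/\alpha}}{|x-y|},
\]
and write $x^t=x+t^{1/\alpha}\e_d$. The first result is \cite[Theorem 1.2]{CKSV}.

\begin{thm}\label{t:1}
The process $\ov Y$ can be refined to a conservative Feller process on $\ov\H$ with the strong Feller property. It has a positive, jointly continuous heat kernel $\ov p$, and the following estimates hold on $(0,\infty)\times\ov\H\times\ov\H$.

\noindent{\rm(a)} If $d=1$ or $\beta_2<\alpha+\beta_1$, then
\begin{equation}\label{e:a}
\ov p(t,x,y)\asymp t^{-d/\alpha}\wedge tJ(x^t,y^t)\asymp t^{-d/\alpha}\wedge\frac{t\,\Theta(m,M)}{|x-y|^{d+\alpha}}\asymp p_\alpha(t,x,y)\,\Theta(m,M).
\end{equation}
{\rm(b)} Let $d\ge2$. Put $\beta_*=\beta_3$ if $\beta_2>\alpha+\beta_1$, and $\beta_*=\beta_3+\beta_4+1$ if $\beta_2=\alpha+\beta_1$. In these two cases
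\begin{equation}\label{e:b}
\ov p(t,x,y)\asymp p_\alpha(t,x,y)\Big[\Theta(m,M)+\Big(1\wedge\frac t{|x-y|^\alpha}\Big)(mM)^{\beta_1}\L^{\beta_3}(1/m)\,\L^{\beta_*}(1/M)\Big]
\end{equation}
and, with $\ell=(x_d\vee y_d\vee2t^{1/\alpha})\wedge(|x-y|/4)$,
\begin{equation}\label{e:c}
\ov p(t,x,y)\asymp t^{-d/\alpha}\wedge\Big[tJ(x^t,y^t)+t^2\int_\ell^{|x-y|/2}J(x^t,x+\rho\e_d)\,J(x+\rho\e_d,y^t)\,\rho^{d-1}d\rho\Big].
\end{equation}
\end{thm}

\begin{remark}
In \cite{CKSV} the lower limit $\ell$ is printed with $t^{1/\alpha}$ in place of $2t^{1/\alpha}$. The factor $J(x^t,x+\rho\e_d)$ has a non-integrable pole at $\rho=t^{1/\alpha}$, so that integral is infinite when $x_d\vee y_d\le t^{1/\alpha}\le|x-y|/4$. The factor $2$ corrects this misprint. Apart from notation, it is the only change in the statement.
\end{remark}

Let $j(s)=\int_{\R^{d-1}}J(\e_d,(\wt u,s))\,d\wt u$, with $j(s)=J(1,s)$ if $d=1$. By {\bf(A3)}, $j(s)\lesssim(1-s)^{-1-\alpha}s^{\beta_1}\L^{\beta_3}(1/s)$ on $(0,1)$. Hence, for $(\alpha-1)_+\le q<\alpha+\beta_1$, the integral
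\begin{equation}\label{e:C}
C(\alpha,q,\sB)=\int_0^1(s^q-1)(1-s^{\alpha-1-q})\,j(s)\,ds
\end{equation}
is finite and non-negative. The substitution $\wt u\to(s-1)\wt u$ shows that it is the constant with this name in \cite{CKSV}. The second result is \cite[Theorem 1.3]{CKSV}, without the H\"older condition {\bf(A2)} imposed there on $\sB$ when $\alpha\ge1$.

\begin{thm}\label{t:2}
Let $(\alpha-1)_+\le q<\alpha+\beta_1$ and $\kappa=C(\alpha,q,\sB)$. Then $Y^\kappa$ can be refined to start from every point of $\H$, and it has a positive, jointly continuous heat kernel $p^\kappa$. On $(0,\infty)\times\H\times\H$,
\[
p^\kappa(t,x,y)\asymp\Big(1\wedge\frac{x_d}{t^{1/\alpha}}\Big)^q\Big(1\wedge\frac{y_d}{t^{1/\alpha}}\Big)^q\,\ov p(t,x,y)\asymp\P_x(\zeta^\kappa>t)\,\P_y(\zeta^\kappa>t)\,\ov p(t,x,y).
\]
\end{thm}

The plan of the proof is as follows. By scaling it is enough to consider $t=1$. In Section \ref{s:K} we take a kernel $F\asymp1\wedge J(x+\e_d,y+\e_d)$ and its composition $K=F^2$ with itself. A stop between two jumps gains nothing unless it is higher than both neighbouring points, and two consecutive stops cannot both have this property. This gives the key inequality $F^3\lesssim F^2$. It is a two-jump version of the condition $F^2\lesssim F$ used for L\'evy processes by Kaleta and Sztonyk \cite{KS}.

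Section \ref{s:Nash} shows that small jumps do not affect $F$. The Nash inequality is obtained there by averaging, as in the pseudo-Poincar\'e method \cite{SC}. The separation of small and large jumps is Meyer's, see \cite{BGK}.

In Section \ref{s:upper} we sum the perturbation series to get $\ov p\lesssim K$. We then derive the boundary decay from the fact that $x_d^q$ is supermedian, by an inequality of the form $\Lambda\le\Lambda/2+C$. In Section \ref{s:lower} we show that $x_d^q$ is in fact invariant, and read off the lower bound from one term of the perturbation series. The use of invariant power functions and self-improving bounds comes from the work on Hardy potentials in \cite{BGJP,JW}.

Continuity of the heat kernels is proved last, in Section \ref{s:reg}, by a version of Nash's oscillation argument \cite{FS}. Section \ref{s:proofs} assembles the theorems, and the appendix evaluates $K$.

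Besides standard facts on Dirichlet forms \cite{FOT}, we quote two classical results. One is the Davies bound of \cite{CKS}, stated in Section \ref{s:Nash}. The other is a density theorem for Sobolev spaces, needed only for the case $q=0$ of Theorem \ref{t:2}.

Constants depend only on $d$, $\alpha$, $\sB$ and $q$ unless we say otherwise. They may change from line to line, and so may the exponent $n>0$. Space integrals are over $\H$. A non-negative kernel is identified with its integral operator, so products and powers of kernels are compositions. Until Section \ref{s:reg}, inequalities involving heat kernels hold almost everywhere for each fixed time. Equivalently, they are inequalities between positive operators.

\section{The two-jump kernel}\label{s:K}

In this section we introduce the kernel $K$ and prove that $F^3\lesssim K$.

We have $\L(\lambda u)\le2\L(\lambda)\L(u)$, and $\L(\lambda)\le C_\eps\lambda^\eps$ for $\lambda\ge1$ and $\eps>0$. The definition of $\Theta$ therefore gives, for $\lambda\ge1$,
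\begin{gather}
\Theta(u,v)\lesssim\Theta(\lambda u,v)\lesssim\lambda^n\Theta(u,v),\label{e:T1}\\
\Theta(\lambda u,v)\le\lambda^{\beta_1}\Theta(u,v)\ \text{ if }\lambda u\le v,\qquad
\Theta(u,1)\asymp(1\wedge u)^{\beta_1}\L^{\beta_3}(1/u).\label{e:T2}
\end{gather}
Write $\wh x=1+x_d$ and $\la x\ra=1+|x|$. For $x,y\in\ov\H$ define
\[
F(x,y)=\la x-y\ra^{-d-\alpha}\,\Theta\Big(\frac{\wh x}{\la x-y\ra},\frac{\wh y}{\la x-y\ra}\Big),\qquad K(x,y)=\int F(x,z)F(z,y)\,dz,
\]
and $K_t(x,y)=t^{-d/\alpha}K(t^{-1/\alpha}x,t^{-1/\alpha}y)$. These kernels are symmetric, positive and continuous.

\begin{lemma}\label{l:F}
{\rm(i)} $1\wedge J(x,y)\lesssim F(x,y)$. If $x_d\wedge y_d\ge\delta>0$, the reverse inequality holds with a constant depending on $\delta$.

\noindent{\rm(ii)} $F(x',y)\lesssim\la x-x'\ra^nF(x,y)$, and the same holds for $K$.

\noindent{\rm(iii)} $F(x,y)\lesssim K(x,y)\asymp\int_{\{z_d>1\}}F(x,z)F(z,y)\,dz$.
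\end{lemma}
\begin{proof}
Part (i) follows from {\bf(A3)} and \eqref{e:T1}, since $F\asymp1$ when $|x-y|\le1$. Replacing $x$ by $x'$ changes $\wh x$ and $\la x-y\ra$ by a factor of at most $\la x-x'\ra$, so \eqref{e:T1} gives (ii). For (iii), use (ii) to bound the integral over $|z-x|<1$ from below, and to replace $z$ by $z+\e_d$.
\end{proof}

Given $x,y,z$, put $a=\wh x$, $b=\wh y$, $r=\la x-y\ra$ and $\rho=\la x-z\ra$. Note that $\wh z\le a+\rho$. If $|z-x|\le|z-y|$, then $\la z-y\ra\ge r/2$, and \eqref{e:T1} gives
\begin{equation}\label{e:FF}
F(x,z)F(z,y)\lesssim(r\rho)^{-d-\alpha}\,\Theta(a/\rho,1)\,\Theta(\wh z/r,b/r).
\end{equation}

\begin{lemma}\label{l:low}
Let $D=\{z:\wh z\wedge\la x-y\ra\le2(\wh x\vee\wh y)\}$. Then
\[
\int_DF(x,z)F(z,y)\,dz\lesssim F(x,y).
\]
\end{lemma}
\begin{proof}
By symmetry it suffices to consider $z\in D$ with $|z-x|\le|z-y|$. Put $c=(\wh z\wedge r)/2$. Then $\Theta(\wh z/r,b/r)\asymp\Theta(c/r,b/r)$, and either $c\le a$ or $a<c\le b$. Use \eqref{e:T1} in the first case and \eqref{e:T2} in the second. Since $c\le a\vee\rho$, both give
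\[
\Theta(\wh z/r,b/r)\lesssim(1\vee\rho/a)^{\beta_1}\,\Theta(a/r,b/r).
\]
On the other hand, $\Theta(a/\rho,1)\lesssim(1\wedge a/\rho)^{\beta_1}\L^{\beta_3}(\rho)$. The two powers cancel. So \eqref{e:FF} is at most $C\rho^{-d-\alpha}\L^{\beta_3}(\rho)F(x,y)$, which is integrable in $z$.
\end{proof}

\begin{prop}\label{p:three}
$F^3\lesssim K$. Consequently $F^k\le C^kK$ for all $k\ge1$, and $K^2\lesssim K$.
\end{prop}
\begin{proof}
Consider $\iint F(x,z)F(z,w)F(w,y)\,dz\,dw$. On $\{z_d\le w_d\}$ integrate first in $z$, and on $\{w_d<z_d\}$ integrate first in $w$. By Lemma \ref{l:low}, each part is at most $CK(x,y)$. The remaining claims follow by induction and Lemma \ref{l:F}(iii).
\end{proof}

The next proposition is a computation, which we carry out in the appendix.

\begin{prop}\label{p:K}
The comparisons \eqref{e:a}--\eqref{e:c} hold with $K_t(x,y)$ in place of $\ov p(t,x,y)$.
\end{prop}

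\begin{cor}\label{c:K}
{\rm(i)} $K_t(x,y)\lesssim p_\alpha(t,x,y)$, and $K_t(x,y)\asymp t^{-d/\alpha}$ if $|x-y|\le2t^{1/\alpha}$. Moreover $K_t\asymp K$ for $t$ in any compact subset of $(0,\infty)$.

\noindent{\rm(ii)} If $0<s\le1$, $x_d\le s^{1/\alpha}$ and $|x-z|\ge1$, then $K_s(x,z)\lesssim s^{1+\beta_1/\alpha}\L^n(1/s)\,K(x,z)$.

\noindent{\rm(iii)} If $0\le q<\alpha+\beta_1$, there is $\eta>0$ such that $K(x,z)\,(\wh z/\wh x)^q\lesssim\la x-z\ra^{-d-\eta}$.
\end{cor}
\begin{proof}
We use the explicit forms in \eqref{e:a} and \eqref{e:b}. Part (i) is immediate from them, since $1\wedge(t/|x-y|^\alpha)\le M^\alpha$.

(ii) When $t$ passes from $1$ to $s$, the factor $p_\alpha$ is multiplied by $s$, the number $m$ by a factor comparable to $s^{1/\alpha}$, and $M$ by a factor in $[s^{1/\alpha},1]$. The factor $1\wedge(t/|x-z|^\alpha)$ decreases, and each logarithm grows by a factor of at most $C\L(1/s)$.

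(iii) Let $r=\la x-z\ra$ and $w=1\wedge(\wh x/r)$. At $t=1$ we have $1/r\le m\lesssim w$, so $K(x,z)\lesssim r^{-d-\alpha}w^{\beta_1}\L^n(r)$. Also $\wh z/\wh x\le2/w$ and $w\ge1/r$. Hence any positive $\eta<\alpha-(q-\beta_1)_+$ will do.
\end{proof}

\section{Nash inequality and the small jumps}\label{s:Nash}

Here we prove a Nash inequality and use it to control the process without its large jumps.

\begin{lemma}\label{l:Nash}
$\|u\|_2^{2+2\alpha/d}\lesssim\sE^0(u,u)\,\|u\|_1^{2\alpha/d}$ for all $u\in\ov\sF\cap L^1(\H)$.
\end{lemma}
\begin{proof}
Let $u_r(x)$ be the mean of $u$ over the ball $B_r^x=B(x+2r\e_d,r)$. If $y\in B^x_r$ and $z\in B^x_{r/2}$, then $y_d\wedge z_d\ge r/2$ and $|y-z|\le3r$, so $J(y,z)\gtrsim r^{-d-\alpha}$. By Jensen's inequality,
\[
\|u_r-u_{r/2}\|_2^2\lesssim r^{\alpha-d}\int\int_{B^x_r}\int_{B^x_{r/2}}(u(y)-u(z))^2J(y,z)\,dz\,dy\,dx\lesssim r^\alpha\sE^0(u,u).
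\]
Sum the square roots over the radii $2^{-k}r$, $k\ge0$. Since $u_r\to u$ in $L^2$ as $r\to0$, we get
\[
\|u\|_2\le\|u-u_r\|_2+\|u_r\|_2\lesssim r^{\alpha/2}\sE^0(u,u)^{1/2}+r^{-d/2}\|u\|_1 .
\]
Now optimize in $r$.
\end{proof}

We use Davies' method in the following form, see \cite[Theorem 3.25]{CKS} or \cite[Theorem 1.2]{CKKW}. Let $(\sE',\sF')$ be a regular pure jump Dirichlet form on $L^2(\ov\H)$ with jump kernel $J'$ and no killing. Suppose that $\|u\|_2^{2+2\alpha/d}\lesssim(\sE'(u,u)+\|u\|_2^2)\|u\|_1^{2\alpha/d}$ on $\sF'\cap L^1$. Then its semigroup has a kernel $p'$, and for all $t\in(0,1]$ and $\psi\in\sF'\cap C_c(\ov\H)$,
\begin{equation}\label{e:Davies}
p'(t,x,y)\le Ct^{-d/\alpha}\exp\big(-|\psi(x)-\psi(y)|+Ct\,\Gamma(\psi)\big),
\end{equation}
where $\Gamma(\psi)=\sup_x\int(e^{|\psi(x)-\psi(z)|}-1)^2J'(x,z)\,dz$. In particular $\ov P_t$ has a bounded kernel, and so does every positive operator that it dominates.

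\smallskip
\emph{From now until the end of Section \ref{s:reg} we treat two cases together.} In the \emph{conservative case}, $q=0$, $P_t=\ov P_t$, $\sE=\sE^0$ and $\sC=C_c^\infty(\ov\H)$. In the \emph{killed case}, $q$ and $\kappa$ are as in Theorem \ref{t:2} with $q>0$, and $P_t=P^\kappa_t$, $\sE=\sE^\kappa$, $\sC=C_c^\infty(\H)$. We write $p$ for the kernel of $P_t$, and set
\[
g(x)=x_d^q,\qquad h=1\wedge g,\qquad h_t(x)=h(t^{-1/\alpha}x).
\]
By {\bf(A4)}, $P_t$ commutes with horizontal translations, and
\begin{equation}\label{e:scale}
p(t,x,y)=t^{-d/\alpha}p(1,t^{-1/\alpha}x,t^{-1/\alpha}y).
\end{equation}

Let $N$ be a symmetric kernel such that $0\le N\le J$ and $N1$ is bounded. Then $N$ is bounded on $L^2$. The form $\sE(u,v)+\int vNu\,dx$ is obtained from $\sE$ by replacing $J$ with $J-N$ and adding $N1$ to the killing rate. It is therefore a Dirichlet form on the same domain. We call its semigroup $Q_t$ \emph{the semigroup without $N$-jumps}. Duhamel's formula for bounded perturbations reads
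\begin{equation}\label{e:Duh}
P_t=Q_t+\int_0^tP_sNQ_{t-s}\,ds .
\end{equation}
In particular $0\le Q_t\le P_t$.

\begin{lemma}\label{l:Q}
In the conservative case, let $N=J\wedge C_2$. Then $Q_1\lesssim F$, and $Q_tF\lesssim F$ and $FQ_t\lesssim F$ for all $t\in(0,1]$.
\end{lemma}
\begin{proof}
The kernel $J'=J-N$ vanishes for $|x-y|\ge1$. The corresponding form $\sE'$ on $\ov\sF$ satisfies $\sE'(u,u)\le\sE^0(u,u)\le\sE'(u,u)+C\|u\|_2^2$. So \eqref{e:Davies} applies by Lemma \ref{l:Nash}. Also $Q_t(x,y)\le p'(t,x,y)$, because $Q_t$ has extra killing.

Take $\psi=\lambda(R-|\cdot-x_0|)_+$, with $R$ and $x_0$ running over countable dense sets. Then $\Gamma(\psi)\lesssim\lambda^2e^{2\lambda}\lesssim e^{3\lambda}$. The choice $\lambda=1+\frac13\log(1/t)$ gives
\[
Q_t(x,y)\lesssim t^{-d/\alpha+|x-y|/3}\,e^{-|x-y|},\qquad 0<t\le1 .
\]
Since $F(x,y)\gtrsim\la x-y\ra^{-n}$, this proves $Q_1\lesssim F$. It also shows that $Q_t(x,y)\lesssim e^{-|x-y|}$ when $|x-y|\ge3d/\alpha$. Together with $Q_t1\le1$, this yields $\int Q_t(x,z)\la x-z\ra^ndz\lesssim1$. Now Lemma \ref{l:F}(ii) gives $Q_tF\lesssim F$, and $FQ_t\lesssim F$ follows by symmetry.
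\end{proof}

\section{Sharp heat kernel upper bounds}\label{s:upper}

We begin with the conservative case, and then insert the boundary factors.

\begin{prop}\label{p:up0}
$\ov p(t,x,y)\lesssim K_t(x,y)$.
\end{prop}
\begin{proof}
Let $N$ and $Q_t$ be as in Lemma \ref{l:Q}. Iterating \eqref{e:Duh} gives
\[
\ov P_1=Q_1+\sum_{k\ge1}\int_{0<s_1<\dots<s_k<1}Q_{s_1}NQ_{s_2-s_1}\cdots NQ_{1-s_k}\,ds_1\cdots ds_k .
\]
By Lemmas \ref{l:F}(i) and \ref{l:Q}, the $k$-th integrand is at most $C^kF^k$. Hence Proposition \ref{p:three} gives $\ov P_1\lesssim F+\sum_{k\ge1}C^kF^k/k!\lesssim K$. Conclude by \eqref{e:scale}.
\end{proof}

The next lemma is the only place where the relation between $\kappa$ and $q$ is used. It is a ground state representation in the sense of \cite{FLS}. Formula \eqref{e:harm} below is a form of \cite[Lemma 5.4]{KSV1}. We truncate in $\log(x_d/y_d)$, which makes any regularity of $\sB$ unnecessary.

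\begin{lemma}\label{l:gs}
The operators $P^g_tv=g^{-1}P_t(gv)$ form the semigroup of the Dirichlet form on $L^2(g^2dx)$ obtained by closing
\[
\sE^g(v,v)=\frac12\iint(v(x)-v(y))^2g(x)g(y)J(x,y)\,dx\,dy,\qquad v\in\sC .
\]
In particular $P_tg\le g$.
\end{lemma}
\begin{proof}
Only the killed case needs proof. Let $J_\eps(x,y)=J(x,y)\1_{\{|\log(x_d/y_d)|>\eps\}}$. By {\bf(A1)} and {\bf(A4)}, $j(1/s)=s^{1+\alpha}j(s)$. Substituting $s\to1/s$ for $s>1$, we get
\begin{equation}\label{e:harm}
\int(g(y)-g(x))J_\eps(x,y)\,dy=x_d^{q-\alpha}\int_{|\log s|>\eps}(s^q-1)j(s)\,ds=\kappa_\eps\,x_d^{q-\alpha},
\end{equation}
where $\kappa_\eps$ is the integral \eqref{e:C} restricted to $(0,e^{-\eps})$. These integrals converge absolutely, and $\kappa_\eps\to\kappa$ as $\eps\to0$. For $v\in\sC$, integrate the identity
\begin{align*}
(g(x)v(x)-g(y)v(y))^2={}&g(x)g(y)(v(x)-v(y))^2\\
&+(g(x)-g(y))\big(g(x)v(x)^2-g(y)v(y)^2\big)
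\end{align*}
against $\frac12J_\eps$. By \eqref{e:harm}, the last term contributes $-\kappa_\eps\int g^2v^2x_d^{-\alpha}dx$. Letting $\eps\to0$ gives $\sE(gv,gv)=\sE^g(v,v)$.

The map $v\mapsto gv$ is unitary from $L^2(g^2dx)$ to $L^2(dx)$, and maps $\sC$ onto $\sC$. So $\sE^g$ is closable, and its closure has semigroup $P^g_t$. The closure of a Markovian form is Markovian \cite[Theorem 3.1.1]{FOT}, so $P^g_t1\le1$.
\end{proof}

\begin{prop}\label{p:up}
$p(t,x,y)\lesssim h_t(x)h_t(y)K_t(x,y)$.
\end{prop}
\begin{proof}
By Proposition \ref{p:up0} we have $p(t,x,y)\lesssim K_t(x,y)$, and we may assume $q>0$. For $\eps>0$ define the finite number
\[
\Lambda=\esssup_{x,y}\frac{p(1,x,y)}{(\eps+x_d)^qK(x,y)} .
\]
We show that $\Lambda$ is bounded independently of $\eps$. Let $s,\delta\in(0,1/2)$. The constants below do not depend on $\eps$, $s$ or $\delta$. By \eqref{e:scale},
\begin{equation}\label{e:small}
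p(s,x,z)\le\Lambda s^{-q/\alpha}(\eps+x_d)^qK_s(x,z).
\end{equation}
If $x_d>s^{1/\alpha}$, the quotient defining $\Lambda$ is at most $Cs^{-q/\alpha}$. So let $x_d\le s^{1/\alpha}$. Since $K_{1-s}\asymp K$, the Chapman--Kolmogorov equation gives
\[
p(1,x,y)\lesssim\int p(s,x,z)K(z,y)\,dz=I_1+I_2+I_3 .
\]
Here $I_1$ is the integral over $|z-x|\ge1$, while $I_2$ and $I_3$ are the integrals over the parts of $|z-x|<1$ where $z_d<\delta$ and $z_d\ge\delta$, respectively.

By \eqref{e:small}, Corollary \ref{c:K}(ii) and $K^2\lesssim K$,
\[
I_1\lesssim\Lambda\,s^{(\alpha+\beta_1-q)/\alpha}\L^n(1/s)\,(\eps+x_d)^qK(x,y).
\]
In $I_2$ and $I_3$ we have $K(z,y)\lesssim K(x,y)$ by Lemma \ref{l:F}(ii). The region in $I_2$ has volume at most $C\delta$, and $K_s\lesssim s^{-d/\alpha}$. So \eqref{e:small} gives
\[
I_2\lesssim\Lambda\,\delta s^{-(d+q)/\alpha}(\eps+x_d)^qK(x,y).
\]
Finally, by Lemma \ref{l:gs},
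\[
I_3\lesssim\delta^{-q}P_sg(x)\,K(x,y)\le\delta^{-q}x_d^q\,K(x,y).
\]
Altogether,
\[
\Lambda\le C\Lambda\Big(s^{(\alpha+\beta_1-q)/\alpha}\L^n(1/s)+\delta s^{-(d+q)/\alpha}\Big)+C\big(\delta^{-q}+s^{-q/\alpha}\big).
\]
Since $q<\alpha+\beta_1$, we can choose first $s$ and then $\delta$ so that the first term is at most $\Lambda/2$. Thus $\Lambda\lesssim1$.

Letting $\eps\to0$ and recalling that $p(1,x,y)\lesssim K(x,y)$, we obtain $p(1,x,y)\lesssim h(x)K(x,y)$. By symmetry,
\[
p(2,x,y)\lesssim h(x)h(y)\int K(x,z)K(z,y)\,dz\lesssim h(x)h(y)K(x,y).
\]
Conclude by \eqref{e:scale} and Corollary \ref{c:K}(i).
\end{proof}

\section{Sharp heat kernel lower bounds}\label{s:lower}

In this section we deduce the lower bound from the upper bound and the invariance of $g$.

Let $p^g(t,x,z)=p(t,x,z)g(z)/g(x)$ be the density of $P^g_t$ with respect to Lebesgue measure. Since $g(x)\asymp h(x)\wh x^{\,q}$, Proposition \ref{p:up} and Corollary \ref{c:K} give
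\begin{equation}\label{e:pg}
p^g(t,x,z)\lesssim h(z)^2\la x-z\ra^{-d-\eta},\qquad 1\le t\le2 .
\end{equation}

\begin{lemma}\label{l:inv}
$P_tg=g$ for all $t>0$. In particular $\ov P_t1=1$.
\end{lemma}
\begin{proof}
Put $\mu_s=1-P_s^g1\ge0$. Then $\mu_{t+s}=\mu_t+P^g_t\mu_s$, so $\mu_s$ increases with $s$. By scaling and horizontal invariance, $\mu_s(x)=\mu(x_d/s^{1/\alpha})$ for a non-increasing function $\mu:(0,\infty)\to[0,1]$.

Let $0\le\phi\in\sC$, and let $\chi\in\sC$ satisfy $0\le\chi\le1$ and $\chi=1$ on the support of $\phi$. As $s\to0$,
\begin{align*}
\frac1s\int\phi\,\mu_s\,g^2dx\le\frac1s\int\phi\,(\chi-P^g_s\chi)\,g^2dx\ \longrightarrow\ &\sE^g(\phi,\chi)\\
&=\iint\phi(x)(1-\chi(y))g(x)g(y)J(x,y)\,dx\,dy .
\end{align*}
The limit is finite, and it tends to $0$ as $\chi\uparrow1$. Hence $\int\phi\,\mu_sg^2dx=o(s)$. We claim that
\begin{equation}\label{e:o}
\mu(s^{-1/\alpha})+\int_0^1\mu(u/s^{1/\alpha})\,u^{2q}\,du=o(s),\qquad s\to0 .
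\end{equation}
For the first term, take a non-zero $\phi$ supported in $\{0<x_d<1\}$ and use monotonicity. Thus $u^\alpha\mu(u)$ is bounded and tends to $0$ at infinity. For the second term, in the conservative case take $\phi\ge1$ on $[0,1]^d$. In the killed case $2q>q\ge\alpha-1$, so $u^{2q-\alpha}$ is integrable on $(0,1)$ and dominated convergence applies.

Split the integral defining $P_t^g\mu_s$ at $z_d=1$. By \eqref{e:pg} and \eqref{e:o}, $\|P^g_t\mu_s\|_\infty=o(s)$ uniformly in $t\in[1,2]$. Therefore
\[
\mu_2-\mu_1=\sum_{i=k}^{2k-1}P^g_{i/k}\,\mu_{1/k}\longrightarrow0\qquad\text{as }k\to\infty .
\]
So $\mu(2^{-1/\alpha}u)=\mu(u)$ for almost every $u$. Since $\mu$ vanishes at infinity, $\mu=0$.
\end{proof}

\begin{prop}\label{p:low}
$p(t,x,y)\gtrsim h_t(x)h_t(y)K_t(x,y)$.
\end{prop}
\begin{proof}
Let $s\in[1,2]$ and $W_x=\{z:|z-x|\le R,\ z_d\ge1/R\}$. By Lemma \ref{l:inv}, $p^g(s,x,\cdot)$ is a probability density. By \eqref{e:pg}, we can fix $R$, independently of $s$ and $x$, so that it gives mass at least $1/2$ to $W_x$. On $W_x$ we have $g(z)\lesssim\wh x^{\,q}$. Hence there is $c_1>0$ such that
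\[
\int_{W_x}p(s,x,z)\,dz\ge2c_1h(x).
\]
Let $N(x,y)=\theta h(x)h(y)(1\wedge J(x,y))$ with $\theta\in(0,1]$, and let $Q_t$ be the semigroup without $N$-jumps. We have $N1\lesssim\theta h$, and $P_uh\le P_u1\wedge P_ug\le h$. So \eqref{e:Duh} gives
\[
P_s1-Q_s1\le\int_0^sP_uN1\,du\lesssim\theta h .
\]
Fix $\theta$ so small that the left side is at most $c_1h$. Since $Q_s\le P_s$, it follows that
\[
\int_{W_x}Q_s(x,z)\,dz\ge c_1h(x),\qquad 1\le s\le2 .
\]
By Lemma \ref{l:F}(i)--(ii), $N\gtrsim F(x,y)$ on $W_x\times W_y$. Using \eqref{e:Duh} again, we get $P_3\ge\int_1^2Q_sNQ_{3-s}\,ds$, and therefore
\[
p(3,x,y)\gtrsim h(x)h(y)F(x,y).
\]
Finally, by Lemma \ref{l:F}(iii),
\[
p(6,x,y)\gtrsim h(x)h(y)\int_{\{z_d>1\}}F(x,z)F(z,y)\,dz\asymp h(x)h(y)K(x,y).
\]
Conclude by \eqref{e:scale} and Corollary \ref{c:K}(i).
\end{proof}

\section{H\"older regularity and consequences}\label{s:reg}

It remains to pass from almost every point to every point. Put $\omega_t(x,x')=\|\ov p(t,x,\cdot)-\ov p(t,x',\cdot)\|_1$.

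\begin{lemma}\label{l:Hol}
There is $\gamma>0$ such that $\omega_t(x,x')\lesssim(|x-x'|/t^{1/\alpha})^\gamma$ for almost all $(x,x')$.
\end{lemma}
\begin{proof}
We may take $t=1$. For $0<\gamma\le\alpha/2$ and $\eps>0$, let $\Lambda<\infty$ be the essential supremum of $\omega_1(x,x')/(\eps+|x-x'|)^\gamma$. If $\eps+|x-x'|>1/2$, this quotient is at most $4$. Otherwise choose $r=2^{-k}\le1/2$ with $r/2<\eps+|x-x'|\le r$, and put $s=r^\alpha$.

Let $\nu$ be the uniform probability density on $B(x,r)\cap\H$. By Lemma \ref{l:inv}, Proposition \ref{p:low} and Corollary \ref{c:K}(i), there is a constant $c\in(0,1/2]$ such that
\[
\ov p(s,x,\cdot)=c\nu+(1-c)\pi,\qquad\ov p(s,x',\cdot)=c\nu+(1-c)\pi',
\]
where $\pi$ and $\pi'$ are probability densities. By Proposition \ref{p:up0}, both are at most $Cp_\alpha(s,x,\cdot)$. Hence $\iint(1+|z-z'|/r)^{\alpha/2}\pi(z)\pi'(z')\,dz\,dz'\le C$. Scaling gives $\omega_{1-s}(z,z')\le\Lambda(1-s)^{-\gamma/\alpha}(\eps+|z-z'|)^\gamma$. By the semigroup property and Jensen's inequality,
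\[
\omega_1(x,x')\le(1-c)\iint\omega_{1-s}(z,z')\,\pi(z)\pi'(z')\,dz\,dz'\le(1-c)\,C^\gamma\Lambda\,(\eps+|x-x'|)^\gamma,
\]
where $C$ does not depend on $\gamma$ or $\eps$. Choose $\gamma$ with $(1-c)C^\gamma<1$. Then $\Lambda\le4$, and we let $\eps\to0$.
\end{proof}

Let $E=\ov\H$ in the conservative case and $E=\H$ in the killed case.

\begin{prop}\label{p:Feller}
The kernel $p$ has a continuous version on $(0,\infty)\times E\times E$. This version satisfies $p(t,x,y)\asymp h_t(x)h_t(y)K_t(x,y)$ everywhere, and defines a Feller semigroup on $E$ with the strong Feller property.
\end{prop}
\begin{proof}
As in Lemma \ref{l:inv}, $1-P_s1(x)=\sigma(x_d/s^{1/\alpha})$ for a non-increasing function $\sigma$. Strong continuity of $P_s$ on $L^2$ gives $\sigma(\infty)=0$, and in the conservative case $\sigma=0$. Since $p\le\ov p$, we have $\|\ov p(s,x,\cdot)-p(s,x,\cdot)\|_1=\sigma(x_d/s^{1/\alpha})$. As $P_{1-s}$ contracts $L^1$, for every $s\in(0,1)$,
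\[
\|p(1,x,\cdot)-p(1,x',\cdot)\|_1\le\sigma(x_d/s^{1/\alpha})+\sigma(x_d'/s^{1/\alpha})+\omega_s(x,x').
\]
By Lemma \ref{l:Hol}, the averages over small balls of the $L^1$-valued map $x\mapsto p(1,x,\cdot)$ converge locally uniformly on $E$. So this map has a continuous version on $E$. Then
\[
p(3,x,y)=\iint p(1,x,z)\,p(1,z,w)\,p(1,y,w)\,dz\,dw
\]
is continuous on $E\times E$, because the middle factor is bounded. Define $p$ at all other times by scaling. It is jointly continuous, so Propositions \ref{p:up} and \ref{p:low} hold everywhere.

The bound $p\lesssim p_\alpha$ and dominated convergence show that $P_t$ maps bounded functions to continuous ones. They also extend the Chapman--Kolmogorov equation, $P_t1\le1$ and $\ov P_t1=1$ to all points. The bound $p\lesssim h_t(x)p_\alpha$ shows that $P_t$ preserves $C_0(E)$. Finally, for $f\in C_0(E)$ we have $P_tf\to f$ pointwise as $t\to0$, because $p\lesssim p_\alpha$ and $P_t1\to1$.
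\end{proof}

\section{Proofs of Theorems \ref{t:1} and \ref{t:2}}\label{s:proofs}

The Feller process given by Proposition \ref{p:Feller} is a Hunt process with the same Dirichlet form as $\ov Y$, respectively $Y^\kappa$. It therefore agrees with that process outside an exceptional set \cite[Section 4.2]{FOT}, and is the required refinement.

\begin{proof}[Proof of Theorem \ref{t:1}]
By Lemma \ref{l:inv} and Proposition \ref{p:Feller}, the refined process is conservative and $\ov p\asymp K_t$. The estimates now follow from Proposition \ref{p:K}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Let $q>0$. Proposition \ref{p:Feller}, applied in both cases, gives
\[
p^\kappa(t,x,y)\asymp h_t(x)h_t(y)K_t(x,y)\asymp h_t(x)h_t(y)\,\ov p(t,x,y).
\]
By Corollary \ref{c:K}(i), $\int h_t(y)K_t(x,y)\,dy\asymp1$. Hence $\P_x(\zeta^\kappa>t)\asymp h_t(x)$.

Let $q=0$, so that $\kappa=0$ and $\alpha\le1$. Then $C_c^\infty(\H)$ is dense in the Sobolev space $W^{\alpha/2,2}(\H)$, see \cite[Chapter 1, Theorem 11.1]{LM} or \cite[Section 2]{BBC}. Since $\sB$ is bounded, $\sF^0=\ov\sF$, and so $\partial\H$ has zero capacity. As $\ov Y$ has transition densities, it does not hit $\partial\H$ from any starting point in $\H$ \cite[Sections 4.1--4.2]{FOT}. Thus $Y^0=\ov Y$ on $\H$ and $\zeta^0=\infty$, and Theorem \ref{t:1} gives the result.
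\end{proof}

\section{Appendix: Evaluation of the two-jump kernel}

\begin{proof}[Proof of Proposition \ref{p:K}]
By scaling we take $t=1$. Let $a=\wh x$, $b=\wh y$ and $r=\la x-y\ra$. Replacing $|x-y|$ by $r$ changes $m$ and $M$ by a factor of at most $2$, and we make this replacement. By {\bf(A3)} and \eqref{e:T1}, the three expressions in \eqref{e:a} are comparable to $F=F(x,y)$. The right side of \eqref{e:b} is comparable to $F+r^{-d-\alpha}T$, where
\[
T=r^{-\alpha}(mM)^{\beta_1}\L^{\beta_3}(1/m)\,\L^{\beta_*}(1/M).
\]
Note that $T\lesssim\Theta(m,M)$ when $M\asymp1$.

If $M\ge1/2$, then $D=\H$ in Lemma \ref{l:low}, so $K\asymp F$ and \eqref{e:a}--\eqref{e:b} follow. This is always the case when $d=1$. In Steps 1 and 2 we assume $M<1/2$.

\smallskip
\emph{Step 1: Reduction to a single integral.} Put
\[
\Phi(\rho)=\rho^{-\alpha}\,\Theta(a/\rho,1)\,\Theta(\rho/r,b/r),\qquad S=\int_{a\vee b}^r\Phi(\rho)\,\frac{d\rho}\rho .
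\]
By \eqref{e:T1}, $\Phi$ changes by a bounded factor when $\rho$ does. For $M\le u\le1$, the definition of $\Theta$ gives
\begin{equation}\label{e:Phi}
\Phi(ur)\asymp r^{-\alpha}(mM)^{\beta_1}\,u^{\beta_2-\beta_1-\alpha}\,\L^{\beta_3}(u/m)\,\L^{\beta_3}(u/M)\,\L^{\beta_4}(1/u).
\end{equation}
So $S$ is symmetric in $x$ and $y$, up to a constant. We claim that
\begin{equation}\label{e:KS}
K\asymp F+r^{-d-\alpha}S .
\end{equation}
For the upper bound it suffices, by symmetry, to integrate over $|z-x|\le|z-y|$. Let $\rho=\la x-z\ra$. The points with $\rho\le a\vee b$ lie in $D$, so they contribute at most $CF$. At the other points $\wh z\le2\rho$. By \eqref{e:FF}, they contribute at most $Cr^{-d-\alpha}\int_{a\vee b}^\infty\Phi(\rho)\,d\rho/\rho$. Since $\Phi(\rho)\lesssim(r/\rho)^\alpha\Phi(r)$ for $\rho\ge r$, the integral over $\rho\ge r$ is at most $C\Phi(r)\lesssim S$.

For the lower bound, integrate over the $z$ with $z_d-x_d\ge|z-x|/2$ and $a\vee b\le|z-x|\le r$. There $\wh z\asymp\rho\asymp|z-x|$ and $\la z-y\ra\le2r$. So $F(x,z)F(z,y)\gtrsim r^{-d-\alpha}\rho^{-d}\Phi(\rho)$, which gives $K\gtrsim r^{-d-\alpha}S$. Together with $K\gtrsim F$, this proves \eqref{e:KS}.

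\smallskip
\emph{Step 2: The three cases.} We integrate \eqref{e:Phi} over $M\le u\le1$ against $du/u$.

If $\beta_2<\alpha+\beta_1$, the power of $u$ is negative and the lower endpoint dominates. So $S\lesssim\Phi(Mr)\asymp(a\vee b)^{-\alpha}\Theta(m,M)$, and $K\asymp F$.

If $\beta_2>\alpha+\beta_1$, the power is positive and the upper endpoint dominates. So $S\asymp\Phi(r)\asymp T$.

If $\beta_2=\alpha+\beta_1$, the product of the logarithms is at most $\L^{\beta_3}(1/m)\L^{\beta_3+\beta_4}(1/M)$, and it is comparable to this bound on $[M^{2/3},M^{1/3}]$. Both this interval and $[M,1]$ have $du/u$-measure comparable to $\L(1/M)$. So again $S\asymp T$. This proves \eqref{e:a} and \eqref{e:b}.

\smallskip
\emph{Step 3: The form \eqref{e:c}.} If $|x-y|\le8$, then $J(x+\e_d,y+\e_d)\gtrsim1$, and both sides are comparable to $1$. Let $|x-y|>8$, so that $J(x+\e_d,y+\e_d)\asymp F$. In the range of integration, $\rho\ge2$ and $|x+\rho\e_d-y-\e_d|\asymp r$. Hence the integral in \eqref{e:c} is comparable to
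\[
I=r^{-d-\alpha}\int_\ell^{|x-y|/2}\rho^{-\alpha}\,\Theta(a/\rho,1)\,\Theta\big((x_d+\rho)/r,\,b/r\big)\,\frac{d\rho}\rho .
\]
If $\ell=|x-y|/4$, then $M\asymp1$ and $\rho\asymp r$. So $I\asymp r^{-d-2\alpha}\Theta(m,M)\lesssim F$, while $K\asymp F$ by \eqref{e:b}. Otherwise $\ell=x_d\vee y_d\vee2\asymp a\vee b$ and $M<1/2$. Then $x_d+\rho\asymp\rho$, and the integrand is comparable to $\Phi(\rho)/\rho$. The endpoints are comparable to those of $S$, and in both integrals their ratio is at least $2$. So $I\asymp r^{-d-\alpha}S$.

In both cases $K\asymp F+I$. Since $K\lesssim1$, this is \eqref{e:c}.
\end{proof}

\end{document}
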